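\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bu}{\bullet}
\newcommand{\wt}{\widetilde}
\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\linf}{\Omega^{\infty}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
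\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Descent for units of ring spectra and Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Blumberg, Gepner, Hopkins, and Rezk showed that $gl_1$ is right adjoint to $\splus\linf$. We show that this adjunction is comonadic, so that connective spectra are equivalent to coalgebras in $E_\infty$ ring spectra. More generally, for $1\le n\le\infty$ and a connective $E_{n+1}$ ring spectrum $R$, we give necessary and sufficient conditions for the Thom spectrum functor on $n$-fold loop spaces over a base $B\to\Pic(R)$ to be comonadic. For group rings the condition is that $\Z\to\pi_0R$ be pure. When $\pi_0R$ is $\Z$ or a complete noetherian local ring, we show that an $E_n$ $R$-algebra is a Thom spectrum if and only if it admits a coalgebra structure. No hypothesis of finite type, connectedness, or orientability is placed on the loop spaces. For non-connective $R$, purity still implies descent for maps, but we show that descent for objects can fail.
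\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectrum of units entered topology through the orientation theory of May, Quinn, Ray, and Tornehave \cite{MQRT}. Ando, Blumberg, Gepner, Hopkins, and Rezk \cite[Theorems 2.1 and 2.10]{ABGHR} organized that theory around an adjunction
\begin{equation}\label{eq:units}
\splus\linf:(\text{connective spectra})\rightleftarrows(E_\infty\text{ ring spectra}):gl_1.
\end{equation}
They attach an $E_\infty$ $R$-algebra $Mf$ to a map $f:b\to bgl_1R$, and they identify the $R$-algebra maps $Mf\to A$ with the null homotopies of $b\to bgl_1A$. Ando, Blumberg, and Gepner \cite{ABG} and Antol\'in-Camarena and Barthel \cite{ACB} later extended the theory to $n$-fold loop maps into the Picard space of $R$.

These results begin with $f$ and describe $Mf$. They do not say which ring spectra are Thom spectra, which ring maps between Thom spectra come from maps of the underlying loop spaces, or how to recover $f$. In this paper we answer these questions by promoting the adjunctions to equivalences of $\infty$-categories, and for connective $R$ we determine exactly when this is possible.

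\subsection{Group rings and descent}

The discrete case shows what to expect. Let $k$ be a nonzero commutative ring. Since $G\mapsto k[G]$ is left adjoint to the group of units, $A\mapsto k[A^\times]$ is a comonad on $k$-algebras, and every group ring is a coalgebra for it. This gives an equivalence between groups and coalgebras. By Beck's theorem, the point is that if $d^0,d^1:G\to H$ have a common retraction, then they agree on $\sum a_gg$ only if they agree on each $g$ with $a_g\ne0$. Thus $k[-]$ preserves the relevant equalizers.

For ring spectra the equalizer becomes a totalization, and homology does not in general commute with totalization. Moreover, the spaces which occur resemble $GL_1A$: they are usually neither connected nor of finite type, and their Thom spectra may be torsion. We shall find three obstructions which are absent in the discrete case. They come from the failure of purity, from idempotent ideals, and from periodic self maps.

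\subsection{Earlier work}

The closest precedent is the theorem of Blomquist and Harper \cite{BH1,BH2} that simply connected spaces are equivalent to simply connected coalgebras over the comonad of stabilization, or of integral chains. It builds on Bousfield--Kan \cite{BK} and Carlsson \cite{Carlsson}. The convergence of the homology of a cosimplicial simply connected space was analyzed by Bousfield \cite{Bousfield}. We make no claim to novelty for Theorem \ref{t:sc} below, which is a result of the same kind; we include a proof of the form we need.

On the multiplicative side, Carmeli, Nikolaus, and Yuan \cite{CNY} show that $\splus\linf$ is fully faithful on finitely generated abelian groups. Beardsley \cite{Beardsley} makes the Thom diagonal into a coherent coaction of the suspension spectrum of a given base. Particular ring spectra have been shown to be, or not to be, Thom spectra in \cite{Mahowald,AHL,Ji,Cranford}, among others. We know of no earlier comonadicity theorem for \eqref{eq:units} or for multiplicative Thom spectra. Purity is familiar as the criterion for descent of modules (see \cite{Mes}), its failure over $\Z$ is visible in the core of a ring \cite{core}, and idempotent ideals of ring spectra are studied in \cite{HS}.

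\section{Overview}

We work with $\infty$-categories. Fix $1\le n\le\infty$ and an $E_{n+1}$ ring spectrum $R$, where $\infty+1=\infty$. Let $\G$ be the $\infty$-category of group-like $E_n$ spaces; for $n=\infty$ these are the connective spectra. Let $\Alg$ be the $\infty$-category of $E_n$ algebras in left $R$-modules. For a map $B\to\Pic(R)$ in $\G$, the Thom spectrum functor is the left adjoint in an adjunction
\begin{equation}\label{eq:thom}
M:\G_{/B}\rightleftarrows\Alg:L,
\end{equation}
which we recall in \S\ref{sec:adj}. If $B=*$, then $MX=R[X]=R\wedge X_+$ and $L=GL_1$. If $n=\infty$ and $B=BGL_1R$, then $LA$ is the fiber of $BGL_1R\to BGL_1A$, and \eqref{eq:thom} is the obstruction theory of \cite{ABGHR}.

Write $\K=ML$ for the associated comonad on $\Alg$. For example, over the sphere $\K A$ is the Thom spectrum of the space of $A$-oriented spherical fibrations. The adjunction lifts to an adjunction
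\[
\wt M:\G_{/B}\rightleftarrows\Coalg(\K):\wt L,\qquad \wt LA=\Tot L\K^\bu A,
\]
and $M$ is \emph{comonadic} if $\wt M$ is an equivalence.

\subsection{The spectrum of units}

A map of abelian groups is \emph{pure} if it is injective after tensoring with any abelian group. For a ring $k$, the map $\Z\to k$ is pure if and only if $p^j\notin p^{j+1}k$ for all primes $p$ and all $j\ge0$.

\begin{Theorem}\label{t:units}
The adjunction \eqref{eq:units} is comonadic. More generally, if $R$ is connective, then the group ring functor $R[-]:\G\to\Alg$ is comonadic if and only if $\Z\to\pi_0R$ is pure.
\end{Theorem}

The case $n=1$ gives a model for all pointed connected spaces, with no restriction on the fundamental group.

\begin{Corollary}
The functor $Y\mapsto\splus\Omega Y$ is an equivalence from pointed connected spaces to coalgebras for the comonad $\splus GL_1$ on $E_1$ ring spectra. The same holds with $H\Z$ in place of the sphere.
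\end{Corollary}

\subsection{Thom spectra and purity}

The first result about Thom spectra requires no connectivity hypothesis on $R$.

\begin{Theorem}\label{t:descent}
Suppose that the unit $\Z\to H_0(MB;\Z)$ is pure. Then $\wt M$ is fully faithful. Moreover, $\wt L$ exhibits $\G_{/B}$ as the localization of $\Coalg(\K)$ at the maps $A\to A'$ for which $MB\otimes_RA\to MB\otimes_RA'$ is an integral homology isomorphism.
\end{Theorem}

Now suppose that $R$ is connective. For $X\in\G_{/B}$, let $I(X)\subset\pi_0R$ be the ideal generated by the elements $1-\gamma$, where $\gamma$ runs over the image of
\[
\pi_1X\to\pi_1\Pic(R)=(\pi_0R)^\times .
\]
We call the ideals of this form \emph{Thom ideals}. By passing to covering spaces of the identity component of $B$, one sees that they are exactly the ideals generated by some set of elements $1-\gamma$ with $\gamma$ in the image of $\pi_1B$.

\begin{Theorem}\label{t:criterion}
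Let $R$ be connective.
\begin{enumerate}
\item The functor $\wt M$ is fully faithful if and only if $\Z\to\pi_0R/I(B)$ is pure.
\item The functor $M$ is comonadic if and only if $\Z\to\pi_0R/I(B)$ is pure and any two Thom ideals $I'\subset I$ satisfying $I=I'+I^2$ are equal.
\end{enumerate}
\end{Theorem}

Theorem \ref{t:units} is the case $B=*$. Over the sphere, $M$ is comonadic exactly when $B$ is orientable, as for $B=BSO$ or $BU$.

\subsection{Recognizing Thom spectra}

Without orientability the Thom spectrum forgets information: $MO$ does not see odd primary homotopy groups. Nevertheless, the Thom spectra themselves can still be characterized.

\begin{Theorem}\label{t:recognition}
Suppose that $R$ is connective and that $\pi_0R$ is $\Z$ or a complete noetherian local ring. Let $B$ be $BGL_1R$ or $\Pic(R)$.
\begin{enumerate}
\item For every coalgebra $A$, the counit $\wt M\wt LA\to A$ is an equivalence. In particular, an $E_n$ $R$-algebra is the Thom spectrum of an $n$-fold loop map $X\to B$ if and only if it admits a $\K$-coalgebra structure.
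\item If $\pi_0R=\Z$, then $\wt L$ identifies $\Coalg(\K)$ with the full subcategory of those $Y\to B$ such that either $\pi_1Y\to\{\pm1\}$ is trivial, or the fiber $F_Y$ of $Y\to B$ has $\pi_iF_Y$ derived $2$-complete for all $i\ge1$.
\end{enumerate}
\end{Theorem}

This applies to the sphere and its $p$-completions, and to $MU$, $ko$, $ku$, and $tmf$.

One would like to remove the remaining hypotheses on $R$, but in \S\ref{sec:examples} we show that this is impossible. Theorem \ref{t:units} is false for the non-connective ring $H\Z\times KU$, and Theorem \ref{t:recognition} is false for a non-discrete valuation ring. For non-connective $R$ we do not decide whether purity is necessary in Theorem \ref{t:descent}.

The proofs rest on a convergence theorem for cosimplicial loop spaces, established in \S\ref{sec:conv}. In \S\ref{sec:thom} we transfer it to Thom spectra, and in \S\ref{sec:descent} and \S\ref{sec:recognition} we deduce the theorems above.

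\section{Convergence after Bousfield}\label{sec:conv}

In this section $\Lambda$ is $\F_p$ or a subring of $\Q$. Modules over $\Z$ or $\Lambda$ are module spectra, and tensor products of them are derived. We write $\Lambda[Y]=H\Lambda\wedge Y_+$, and $\wt\Lambda[Y]$ for the reduced version. An object is \emph{$d$-connective} if its homotopy groups vanish below degree $d$.

If $\Lambda\subset\Q$, we call an abelian group \emph{complete} if it is $\Lambda$-local. If $\Lambda=\F_p$, we call it complete if it is derived $p$-complete, that is, if $\Hom$ and $\Ext$ from $\Z[1/p]$ to it vanish. Complete groups are closed under kernels, cokernels, extensions, and products. A $\Z$-module or a simply connected space is complete if its homotopy groups are, and \emph{completion} means $\Lambda$-localization or $p$-completion. We use the following standard facts \cite{BK}.
\begin{itemize}
\item Complete $\Z$-modules are closed under limits, and $\Lambda\otimes_\Z-$ preserves these limits. A complete $\Z$-module $D$ is $d$-connective if and only if $\Lambda\otimes_\Z D$ is.
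\item Completion of simply connected spaces preserves simple connectivity, $\Lambda$-homology, and fiber sequences of simply connected spaces.
\end{itemize}

A cosimplicial graded abelian group is \emph{acyclic} if its cohomotopy groups $\pi^s$ vanish for $s>0$. We write $X_e$ for the identity component of a loop space $X$, and $\B$ for the classifying space.

\begin{Definition}
A cosimplicial group-like $E_1$ space $X^\bu$ is \emph{$\Lambda$-admissible} if the fiber of the map from $\B X_e^\bu$ to its termwise completion is a constant cosimplicial space with simply connected value. For $\Lambda=\Z$ this is no condition.
\end{Definition}

\begin{Theorem}\label{t:loop}
Let $X^\bu$ be a $\Lambda$-admissible cosimplicial group-like $E_1$ space. Suppose that $H_*((X^\bu)^j;\Lambda)$ is acyclic for every $j\ge1$. Then
\[
H_*(\Tot X^\bu;\Lambda)\to\pi^0H_*(X^\bu;\Lambda)
\]
is an isomorphism.
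\end{Theorem}

\subsection{Null objects and resolutions}

We write $\Tot_s$ for the limit over $\Delta_{\le s}$. It lowers the connectivity of a cosimplicial spectrum by at most $s$.

\begin{Lemma}\label{l:acyclic}
Let $E^\bu$ be a cosimplicial spectrum with $\pi_*E^\bu$ acyclic, and let $\bar E^\bu$ be the cofiber of $\Tot E^\bu\to E^\bu$. Then $\pi_*\Tot E^\bu=\pi^0\pi_*E^\bu$, and each map $\Tot_{s+1}\bar E^\bu\to\Tot_s\bar E^\bu$ is zero on homotopy groups.
\end{Lemma}

\begin{proof}
The derived exact couple of the $\Tot$ tower shows that the images of $\pi_*\Tot_{s+1}E^\bu\to\pi_*\Tot_sE^\bu$ form a constant tower with value $\pi^0\pi_*E^\bu$. This gives the first claim. It follows that $\pi^s\pi_*\bar E^\bu=0$ for all $s\ge0$, and the same argument gives the second.
\end{proof}

\begin{Definition}
A termwise bounded below cosimplicial $\Lambda$-module $E^\bu$ is \emph{null} if $\{\pi_i\Tot_sE^\bu\}_s$ is pro-zero for each $i$. A coaugmentation $E\to E^\bu$, with all terms bounded below, is a \emph{resolution} if its cofiber is null. A coaugmented cosimplicial space $Y\to Y^\bu$ is a \emph{$\Lambda$-resolution} if $\Lambda[Y]\to\Lambda[Y^\bu]$ is a resolution.
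\end{Definition}

Null objects and resolutions are closed under shifts, cofibers, and retracts. For a resolution we have $E\simeq\Tot E^\bu$. Let $\Sym^kA=(A^{\otimes k})_{h\Sigma_k}$, formed in $\Lambda$-modules.

\begin{Lemma}\label{l:null}
Let $A^\bu$ and $E^\bu$ be termwise bounded below cosimplicial $\Lambda$-modules.
\begin{enumerate}
\item Suppose that for every $N$ there is a map from $E^\bu$ to a null object, with termwise $N$-connective fiber. Then $E^\bu$ is null.
\item If $A^\bu$ is null, then so are $A^\bu\otimes E^\bu$ and $\Sym^kA^\bu$ for $k\ge1$. In particular, a tensor product of resolutions is a resolution.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $i$ and $s$, a map as in (1) with $N>i+s$ is injective on $\pi_i\Tot_s$. This proves (1).

For (2), we first claim that for any $s$ and $N$ there is an $s'$ such that $\Tot_{s'}A^\bu\to\Tot_sA^\bu$ factors through an $N$-connective module. Since $\Lambda$ is a principal ideal domain, $\tau_{<N}\Tot_sA^\bu$ is a finite sum of modules $\Sigma^i\pi$ with $\pi$ discrete. The universal coefficient sequence gives $\colim_{s'}[\Tot_{s'}A^\bu,\Sigma^i\pi]=0$, and the claim follows.

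Next we compare $\Tot$ with extended powers, as in the treatment of polynomial functors in \cite{BM}. Let $A^\bu_{(s)}$ be the right Kan extension of $A^\bu|\Delta_{\le s}$. Its normalization vanishes above degree $s$, and its totalization is $\Tot_sA^\bu$. By the shuffle formula, the normalization of $\Sym^kA^\bu_{(s)}$ vanishes above degree $ks$. The totalizations involved are therefore finite limits. Since $\Delta\to\Delta^k$ is coinitial, we obtain
\[
\Tot_t\Sym^kA^\bu_{(s)}\simeq\Sym^k\Tot_sA^\bu\qquad\text{for }t\ge ks.
\]
For $s'\ge s$, the maps $A^\bu\to A^\bu_{(s')}\to A^\bu_{(s)}$ are equivalences in degrees at most $s$. Hence the map of the $\Tot$ tower factors as
\[
\Tot_{ks'}\Sym^kA^\bu\to\Sym^k\Tot_{s'}A^\bu\to\Sym^k\Tot_sA^\bu\to\Tot_s\Sym^kA^\bu.
\]
By the claim, the middle map is zero on any given homotopy group when $s'$ is large.

In the same way, $\Tot_{2s'}(A^\bu\otimes E^\bu)\to\Tot_s(A^\bu\otimes E^\bu)$ factors through
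\[
\Tot_{s'}A^\bu\otimes\Tot_sE^\bu\to\Tot_sA^\bu\otimes\Tot_sE^\bu .
\]
Since $\Tot_sE^\bu$ is bounded below, the claim applies again.
\end{proof}

\subsection{Fibrations and infinite loop spaces}

\begin{Lemma}\label{l:EM}
Let $F^\bu\to P^\bu\to W^\bu$ be a fiber sequence of pointed cosimplicial spaces, coaugmented by a fiber sequence $F\to P\to W$. Suppose that $W$ and all $W^r$ are simply connected. If $P\to P^\bu$ and $W\to W^\bu$ are $\Lambda$-resolutions, then so is $F\to F^\bu$.
\end{Lemma}

\begin{proof}
For any fiber sequence with simply connected base, the Eilenberg--Moore theorem \cite{Dwyer} presents $\Lambda[F]$ as the limit of a natural tower with layers
\[
\Lambda[P]\otimes(\Sigma^{-1}\wt\Lambda[W])^{\otimes k},\qquad k\ge0.
\]
The $k$th layer is $k$-connective, so the map to the $k$th stage has $k$-connective fiber. In our situation each stage is a resolution, by Lemma \ref{l:null}(2). Now apply Lemma \ref{l:null}(1) to the cofibers of the coaugmentations.
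\end{proof}

\begin{Lemma}\label{l:linf}
Let $D\to D^\bu$ be a coaugmented cosimplicial $\Z$-module, with all terms $1$-connective. If $\Lambda\otimes_\Z D\to\Lambda\otimes_\Z D^\bu$ is a resolution, then $\linf D\to\linf D^\bu$ is a $\Lambda$-resolution.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:EM}, applied to $\linf D^\bu\to\linf(D^\bu/D)\to\linf\Sigma D$, we may assume that $D=0$.

As a right $\Z$-module, $H\Lambda\wedge H\Z$ is a sum of shifts of its homotopy groups, and so it underlies a connective $\Lambda$-module $V$. As cosimplicial spectra, then,
\[
H\Lambda\wedge D^\bu\simeq V\otimes_\Lambda(\Lambda\otimes_\Z D^\bu).
\]
Being null depends only on the underlying cosimplicial spectrum, so $H\Lambda\wedge D^\bu$ is null.

The Goodwillie tower of $\Sigma^\infty\linf$ has layers $(D^{\wedge k})_{h\Sigma_k}$, and on $1$-connective spectra it converges, with connectivity increasing linearly in $k$ \cite[Corollary 1.3]{AK}. Thus $\wt\Lambda[\linf D^\bu]$ has a tower with layers $\Sym^k(H\Lambda\wedge D^\bu)$, to which both parts of Lemma \ref{l:null} apply.
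\end{proof}

\subsection{Simply connected spaces}

For a pointed space $P$, let $Z(P)$ be the completion of $\wt\Z[P]$. If $D$ is a complete $\Z$-module, a map $u:Z(P)\to D$ is the same as a pointed map $P\to\linf D$. Let $P'$ be the fiber of the latter, and let
\[
\Phi(u)=\fib\bigl(Z(P')\to\fib(u)\bigr).
\]

\begin{Lemma}\label{l:Phi}
If $P$ is simply connected and $D$ is $d$-connective with $d\ge3$, then $P'$ is simply connected and $\Phi(u)$ is $(d+1)$-connective.
\end{Lemma}

\begin{proof}
The first claim is clear. Let $W=\linf D$. By Ganea's theorem \cite{Ganea}, the fiber of $P/P'\to W$ is the join $P'*\Omega W$, which is $(d+2)$-connective. The Hurewicz map is a section of $\wt H_*(W;\Z)\to\pi_*D$, and it is onto in degrees at most $d+1$. So the fiber of $\wt\Z[W]\to D$ is also $(d+2)$-connective. Hence so is $\fib(Z(P/P')\to D)\simeq\Sigma\Phi(u)$.
\end{proof}

\begin{Theorem}\label{t:sc}
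Let $Y^\bu$ be a cosimplicial pointed space with simply connected and complete terms. Suppose that there is a resolution $C\to\wt\Lambda[Y^\bu]$ with $C$ $2$-connective. Then $Y=\Tot Y^\bu$ is simply connected, and $Y\to Y^\bu$ is a $\Lambda$-resolution.
\end{Theorem}

\begin{proof}
We construct a tower under $Y^\bu$, in the style of the homology localization tower of Dror and Dwyer \cite{DD}. Let $P_0^\bu=*$. Given $Y^\bu\to P_j^\bu$, let
\[
u_j^\bu:Z(P_j^\bu)\to D_j^\bu
\]
be the cofiber of $Z(Y^\bu)\to Z(P_j^\bu)$, and let $P_{j+1}^\bu$ be the fiber of $P_j^\bu\to\linf D_j^\bu$. There is a canonical lift $Y^\bu\to P_{j+1}^\bu$, and the composite
\[
Z(Y^\bu)\to Z(P_{j+1}^\bu)\to\fib(u_j^\bu)
\]
is an equivalence. Therefore $D_{j+1}^\bu\simeq\Phi(u_j^\bu)$.

Put $P_j=\Tot P_j^\bu$ and $D_j=\Tot D_j^\bu$. We prove the following by induction on $j$.
\begin{enumerate}
\item[(a)] The spaces $P_j$ and $P_j^r$ are simply connected, the $P_j^r$ are complete, and $P_j\to P_j^\bu$ is a $\Lambda$-resolution.
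\item[(b)] The modules $D_j$ and $D_j^r$ are $(j+3)$-connective, and $\Lambda\otimes_\Z D_j\to\Lambda\otimes_\Z D_j^\bu$ is a resolution.
\end{enumerate}
For $j=0$ we have $D_0^\bu=\Sigma Z(Y^\bu)$. So $D_0$ is complete and $\Lambda\otimes_\Z D_0\simeq\Sigma C$, which gives (b).

Assume (a) and (b) for $j$. The space $P_{j+1}$ is the fiber of a map $P_j\to\linf D_j$, corresponding to some $u_j:Z(P_j)\to D_j$. Lemmas \ref{l:linf} and \ref{l:EM} give (a) for $j+1$. The coaugmentation $\Phi(u_j)\to\Phi(u_j^\bu)$ is a finite limit of the coaugmentations of $Z(P_{j+1}^\bu)$, $Z(P_j^\bu)$, and $D_j^\bu$. It therefore becomes a resolution after tensoring with $\Lambda$. Its terms are complete, so $D_{j+1}\simeq\Phi(u_j)$. Lemma \ref{l:Phi}, applied to $u_j$ and to each $u_j^r$, now gives (b) for $j+1$.

The spaces $Y^r$ and $P_j^r$ are simply connected and complete, and their relative $\Lambda$-homology vanishes below degree $j+3$. By the relative Hurewicz theorem, so do their relative homotopy groups. Hence $Y^\bu\simeq\lim_jP_j^\bu$, and so $Y\simeq\lim_jP_j$. The fiber of $P_{j+1}\to P_j$ is $(j+2)$-connective by (b). Thus $Y$ is simply connected, and the connectivity of $Y\to P_j$ tends to infinity. The result follows from (a) and Lemma \ref{l:null}(1).
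\end{proof}

\subsection{Loop spaces: proof of Theorem \ref{t:loop}}

Homology has coefficients in $\Lambda$. Let $G^\bu=X_e^\bu$. For any loop space $X$ we have
\[
H_*X=\bigoplus_{g\in\pi_0X}g\cdot H_*X_e,
\]
and $g\cdot x\mapsto x$ is a natural retraction onto $H_*X_e$. Applying this to the powers of $X^\bu$, we see that $H_*((G^\bu)^j)$ is acyclic. So is its retract $\wt H_*((G^\bu)^{\wedge j})$.

We next show that $\wt\Lambda[\B G^\bu]$ satisfies the hypothesis of Theorem \ref{t:sc}. The bar construction presents it as the colimit of a sequence $0=F_0^\bu\to F_1^\bu\to\cdots$ with
\[
F_j^\bu/F_{j-1}^\bu\simeq\Sigma^j\wt\Lambda[(G^\bu)^{\wedge j}].
\]
This quotient is termwise $2j$-connective and has acyclic homotopy groups. By Lemma \ref{l:acyclic}, its totalization is $2j$-connective as well. So $C=\colim_j\Tot F_j^\bu$ is $2$-connective.

Let $\bar F_j^\bu$ be the cofiber of $\Tot F_j^\bu\to F_j^\bu$. Then $\bar F^\bu=\colim_j\bar F_j^\bu$ is the cofiber of $C\to\wt\Lambda[\B G^\bu]$, and we must show that it is null. Since $\bar F_j^\bu$ has $j$ layers, Lemma \ref{l:acyclic} shows that
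\[
\Tot_{s+j}\bar F_j^\bu\to\Tot_s\bar F_j^\bu
\]
is zero on homotopy groups. On the other hand, $\bar F^\bu/\bar F_j^\bu$ is termwise $(2j+2)$-connective, so $\Tot_{s+j}(\bar F^\bu/\bar F_j^\bu)$ is $(j+2-s)$-connective. If $j\ge i+s$, every element of $\pi_i\Tot_{s+j}\bar F^\bu$ therefore comes from $\bar F_j^\bu$, and so vanishes in $\Tot_s\bar F^\bu$. Thus $\bar F^\bu$ is null.

Let $Y^\bu$ be the termwise completion of $\B G^\bu$. By Theorem \ref{t:sc}, $\Tot Y^\bu$ is simply connected and $\Tot Y^\bu\to Y^\bu$ is a $\Lambda$-resolution. By admissibility, the fiber of $\Tot\B G^\bu\to\Tot Y^\bu$ agrees with the fiber of $\B G^0\to Y^0$, which is simply connected and has trivial reduced $\Lambda$-homology. Hence $\Tot\B G^\bu$ is simply connected, and $\Tot\B G^\bu\to\B G^\bu$ is a $\Lambda$-resolution. Lemma \ref{l:EM} for the path fibration, together with Lemma \ref{l:acyclic}, now shows that $G=\Tot G^\bu$ is connected and that $H_*G=\pi^0H_*G^\bu$.

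Finally, totalize the fiber sequence
\[
G^\bu\to X^\bu\to\pi_0X^\bu\to\B G^\bu.
\]
As $\Tot\B G^\bu$ is simply connected, $X=\Tot X^\bu$ has $\pi_0X=\pi^0\pi_0X^\bu$ and $X_e=G$. The cofaces $d^0,d^1:X^0\to X^1$ have a common retraction. So they agree on $\sum g\cdot x_g\in H_*X^0$ if and only if $d^0g=d^1g$ and $d^0x_g=d^1x_g$ whenever $x_g\neq0$. Therefore
\[
\pi^0H_*X^\bu=\bigoplus_{g\in\pi^0\pi_0X^\bu}g\cdot\pi^0H_*G^\bu=H_*X. \qquad\qed
\]

\section{Thom spectra of cosimplicial loop spaces}\label{sec:thom}

\subsection{The Thom spectrum adjunction}\label{sec:adj}

The Thom spectrum is an $E_n$-monoidal, colimit-preserving functor from spaces over $\Pic(R)$ to $R$-modules \cite[Theorem 1.6]{ABG}. Let $\Pic(R)_{\downarrow A}$ be the $E_n$ space of invertible $R$-modules equipped with a map to the algebra $A$. By \cite[Theorem 3.5]{ACB}, algebra maps $MX\to A$ correspond to $E_n$ lifts of $X\to\Pic(R)$ to $\Pic(R)_{\downarrow A}$. If $X$ is group-like, such a lift lands in the invertible components. So \eqref{eq:thom} holds with
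\[
LA=B\times_{\Pic(R)}(\Pic(R)_{\downarrow A})^\times.
\]
There is a fiber sequence
\begin{equation}\label{eq:fiber}
GL_1A\to LA\to B,
\end{equation}
and a class in $\pi_1B$ lifts to $\pi_1LA$ if and only if the associated unit of $\pi_0R$ maps to $1\in\pi_0A$.

We use the Thom isomorphism in Mahowald's form \cite{Mahowald}. If $T\in\G_{/B}$ and $X$ is any space over $T$, then the shearing map $(t,x)\mapsto(tx,x)$ of $T\times X$ induces an equivalence
\begin{equation}\label{eq:iso}
MT\otimes_RMX\simeq MT\wedge X_+,
\end{equation}
natural in $X$.

The algebra $MX$ is the sum of the Thom spectra of the components of $X$. If $R$ is connective, then each summand is bounded below, because invertible modules are compact. In that case $MX_e$ is connective, with
\begin{equation}\label{eq:pi0}
\pi_0MX_e=H_0(X_e;\pi_0R)=\pi_0R/I(X).
\end{equation}
Thus $I(X)$ is the kernel of $\pi_0R\to\pi_0MX$, and it annihilates $\pi_*MX$.

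A cosimplicial object $X^\bu$ of $\G_{/B}$ is \emph{$M$-split} if $MX^\bu$ is a split cosimplicial object. The totalization of a split object is preserved by every functor. Totalizations in $\G_{/B}$ are computed in spaces. We recall the following from the Barr--Beck--Lurie theorem and its proof \cite[\S4.7.3]{HA}.
\begin{itemize}
\item For a coalgebra $A$, the cobar construction $X^\bu=L\K^\bu A$ is $M$-split, with $\Tot MX^\bu\simeq A$. The counit $\wt M\wt LA\to A$ is the canonical map $M\Tot X^\bu\to\Tot MX^\bu$.
\item The unit $Y\to\wt L\wt MY$ is the map $Y\to\Tot(LM)^{\bu+1}Y$. The coaugmented object $MY\to M(LM)^{\bu+1}Y$ is split, naturally in $Y$.
\item The functor $M$ is comonadic if and only if it is conservative and preserves totalizations of $M$-split objects.
\end{itemize}

\subsection{Purity and convergence}

Write $N^\vee=\Hom(N,\Q/\Z)$. A map $N\to N'$ is pure if and only if $N'^\vee\to N^\vee$ is a split surjection.

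\begin{Lemma}\label{l:pure}
Let $E$ be a spectrum admitting a pure map $\Lambda\to H_0(E;\Lambda)$. Then $H_t(X;\Lambda)^\vee$ is a retract of $H_t(E\wedge X_+;\Lambda)^\vee$, naturally in the space $X$.
\end{Lemma}

\begin{proof}
Let $H=H_0(E;\Lambda)$. The $\Lambda$-module $H\Lambda\wedge E$ is a sum of shifts of its homotopy groups, so $H_t(X;H)$ is a natural retract of $H_t(E\wedge X_+;\Lambda)$. By purity, $H_t(X;\Lambda)^\vee=H^t(X;\Lambda^\vee)$ is a natural retract of $H^t(X;H^\vee)=H_t(X;H)^\vee$.
\end{proof}

\begin{Proposition}\label{p:split}
Let $X^\bu$ be $M$-split and $\Lambda$-admissible, and suppose that the unit $\Lambda\to H_0(MX^0;\Lambda)$ is pure. Put $X=\Tot X^\bu$ and $A=\Tot MX^\bu$, and let $C$ be the cofiber of $MX\to A$.
\begin{enumerate}
\item We have $H_*(X;\Lambda)=\pi^0H_*(X^\bu;\Lambda)$. If $Y\to X^\bu$ is a coaugmentation inducing $MY\simeq A$, then $Y\to X$ is a $\Lambda$-homology isomorphism.
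\item For every map $X^0\to T$ in $\G_{/B}$, we have $H_*(MT\otimes_RC;\Lambda)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $[0]$ is terminal in $\Delta$, the codegeneracies give a map from $X^\bu$ to the constant object $X^0$. Using the multiplication of $X^0$, we regard each power $(X^\bu)^j$ as a cosimplicial space over $X^0$. By \eqref{eq:iso},
\[
MX^0\wedge(X^\bu)^j_+\simeq MX^0\otimes_R(MX^\bu)^{\otimes_Rj},
\]
and the right side is split. Lemma \ref{l:pure} then shows that $H_*((X^\bu)^j;\Lambda)$ is acyclic, so Theorem \ref{t:loop} applies. In the same way, the complex
\[
0\to H_*(Y;\Lambda)\to H_*(X^0;\Lambda)\to H_*(X^1;\Lambda)\to\cdots
\]
is exact. This proves (1).

Let $\bar E^\bu$ be the cofiber of $\Lambda[X]\to\Lambda[X^\bu]$. By (1) and Lemma \ref{l:acyclic}, the maps in its $\Tot$ tower are zero on homotopy groups. Over a principal ideal domain, a composite of two such maps is null homotopic. Hence $\Tot(V\otimes_\Lambda\bar E^\bu)=0$ for every $\Lambda$-module $V$, bounded below or not. Take $V=H\Lambda\wedge MT$. By \eqref{eq:iso} and the splitting of $MX^\bu$,
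\[
H\Lambda\wedge(MT\otimes_RC)\simeq\Tot(V\otimes_\Lambda\bar E^\bu)=0. \qedhere
\]
\end{proof}

\begin{Proposition}\label{p:conn}
In the situation of Proposition \ref{p:split}, suppose that $R$ is connective, and let $I=I(X^0)$. Suppose that $\Lambda\otimes N\ne0$ for every nonzero discrete $\pi_0R/I$-module $N$, where the tensor product is the ordinary one. Then
\[
I=I(X)+I^2.
\]
If $I(X)=I$, then $MX\to A$ is an equivalence.
\end{Proposition}

\begin{proof}
For $g\in\pi_0X^0$, let $X^\bu_{[g]}\subset X^\bu$ and $X_{[g]}\subset X$ be the preimages of the component $g$. Then $MX^\bu=\bigoplus_gMX^\bu_{[g]}$, and each summand has acyclic homotopy groups. By Lemma \ref{l:acyclic}, $A=\bigoplus_gA_g$, where $A_g=\Tot MX^\bu_{[g]}$ has
\[
\pi_*A_g=\pi^0\pi_*MX^\bu_{[g]}\subset\pi_*MX^0_{[g]}.
\]
By Proposition \ref{p:split}(1), $\pi_0X\to\pi_0X^0$ is injective, so $X_{[g]}$ is connected or empty. Thus $C=\bigoplus_gC_g$, where the cofiber $C_g$ of $MX_{[g]}\to A_g$ is bounded below.

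Suppose that $C_g$ is $c$-connective, and let $N=\pi_cC_g$. The module $MX^0_e\otimes_RC_g$ is a retract of $MX^0\otimes_RC$, so its $\Lambda$-homology vanishes. By \eqref{eq:pi0}, its homology in degree $c$ is $\Lambda\otimes(N/IN)$. We conclude that
\begin{equation}\label{eq:nak}
N=IN.
\end{equation}

Take $g=e$. The module $A_e$ is connective, and the composite
\[
\pi_0MX_e\to\pi_0A_e\subset\pi_0MX^0_e
\]
is the surjection $\pi_0R/I(X)\to\pi_0R/I$. So $C_e$ is $1$-connective, and $\pi_1C_e$ maps onto $I/I(X)$. Now \eqref{eq:nak} gives $I=I(X)+I^2$.

If $I(X)=I$, then $I$ annihilates $\pi_*MX$ and $\pi_*A\subset\pi_*MX^0$. So $I^2$ annihilates $\pi_*C$. By \eqref{eq:nak}, no $C_g$ has a lowest nonzero homotopy group, and therefore $C=0$.
\end{proof}

\section{Descent and comonadicity}\label{sec:descent}

\subsection{Descent: proof of Theorem \ref{t:descent}}

Take $\Lambda=\Z$. For any $X\in\G_{/B}$, the pure map $\Z\to H_0(MB;\Z)$ factors through $H_0(MX;\Z)$, so $\Z\to H_0(MX;\Z)$ is pure. Proposition \ref{p:split} therefore applies to every $M$-split object.

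By part (1), the unit $Y\to\wt L\wt MY$ is an integral homology isomorphism of loop spaces. It is thus an equivalence, and $\wt M$ is fully faithful. It follows that $\wt L$ is the localization at the maps which it inverts.

Let $W$ be the class of maps in the statement. By part (2) with $T=B$, every counit lies in $W$. So $A\to A'$ lies in $W$ if and only if
\[
MB\wedge(\wt LA)_+\to MB\wedge(\wt LA')_+
\]
is a homology isomorphism. By Lemma \ref{l:pure}, this holds if and only if $\wt LA\to\wt LA'$ is a homology isomorphism, that is, an equivalence. \qed

\subsection{Two lemmas about limits}

\begin{Lemma}\label{l:lim}
A limit of connected loop spaces with derived $p$-complete homotopy groups has derived $p$-complete $\pi_i$ for $i\ge1$. The same holds for uniquely $p$-divisible homotopy groups.
\end{Lemma}

\begin{proof}
The first hypothesis implies that the tower of $p$th power maps has contractible limit. The second implies that the $p$th power map is an equivalence. Both properties pass to limits. The conclusion follows, in the first case by the Milnor sequence.
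\end{proof}

A limit is \emph{absolute} if every functor preserves it. The following is standard.

\begin{Lemma}\label{l:abs}
If $M$ is comonadic and $\lim_\alpha MX_\alpha$ is absolute, then $M\lim_\alpha X_\alpha\simeq\lim_\alpha MX_\alpha$.
\end{Lemma}

\begin{proof}
Let $Y^\bu=\lim_\alpha(LM)^{\bu+1}X_\alpha$, so that $\Tot Y^\bu\simeq\lim_\alpha X_\alpha$. By absoluteness, $MY^\bu\simeq\lim_\alpha M(LM)^{\bu+1}X_\alpha$. This is split, with totalization $\lim_\alpha MX_\alpha$. So $M$ preserves $\Tot Y^\bu$, which is the assertion.
\end{proof}

\subsection{Comonadicity: proof of Theorem \ref{t:criterion}}

Let $k=\pi_0R/I(B)$. By \eqref{eq:pi0}, $k$ is a direct summand of $H_0(MB;\Z)$ containing the unit.

\emph{The conditions are sufficient.} If $\Z\to k$ is pure, then $\wt M$ is fully faithful by Theorem \ref{t:descent}, and in particular $M$ is conservative. Suppose that the condition on Thom ideals also holds, and let $X^\bu$ be $M$-split with totalization $X$. Proposition \ref{p:conn} with $\Lambda=\Z$ gives $I(X^0)=I(X)+I(X^0)^2$. Hence $I(X)=I(X^0)$, and $MX\simeq\Tot MX^\bu$. Thus $M$ is comonadic.

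\emph{Purity is necessary.} Suppose that $p^j=p^{j+1}x$ in $k$. Then $(px)^j$ is idempotent. It splits every $k$-module into a uniquely $p$-divisible summand and a summand killed by $p^j$.

Let $Y=B\times K(\Z,2)$, mapping to $B$ by projection, and let $F^\bu$ be the fiber of $(LM)^{\bu+1}Y\to B$. By \eqref{eq:fiber}, $F^r=GL_1(\K^rMY)$. There is an algebra map $MY\to\K^rMY$, and $I(Y)=I(B)$. So the homotopy groups of $F^r_e$ are $k$-modules, and the natural map
\[
F_e^\bu\to F_e^\bu[1/p]\times(F_e^\bu)^\wedge_p
\]
is an equivalence. By Lemma \ref{l:lim}, $\pi_2\Tot F^\bu=\pi_2\Tot F_e^\bu$ is the sum of a uniquely $p$-divisible group and a derived $p$-complete group. The group $\Z$ is not of this form, so $\Tot F^\bu\not\simeq K(\Z,2)$. Hence the unit at $Y$ is not an equivalence, and $\wt M$ is not fully faithful.

\emph{The condition on Thom ideals is necessary.} Suppose that $M$ is comonadic, and that $I'\subset I$ are Thom ideals with $I=I'+I^2$. Choose a connected $B'\in\G_{/B}$ with $I(B')=I'$. Let $F$ be the free object of $\G$ on a wedge of circles, mapping to $B$ so that the associated elements $1-\gamma$ generate $I$. Using coproducts in $\G_{/B}$, form the cosimplicial object
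\[
X^r=B'\amalg F^{\amalg(r+1)}.
\]
Let $X=\Tot X^\bu$ and $A=\Tot MX^\bu$.

The ideal $I/I'$ of $\pi_0R/I'$ is idempotent. So the $\pi_0R/I'$-modules which it annihilates are closed under extensions, as well as under products and subquotients. Now $MX^\bu$ is a diagram of $MB'$-modules, and $I$ annihilates each $\pi_*MX^r$. By the $\Tot$ tower and the Milnor sequence, $I$ annihilates $\pi_*A$.

It follows from \eqref{eq:fiber} that $F\to B$ lifts to $LA$, which gives an algebra map $MF\to A$. This map exhibits $MX^\bu$ as a retract of the termwise coproduct $MF\amalg MX^\bu$. The latter is the d\'ecalage of $MX^\bu$, and so is split. Therefore $\Tot MX^\bu$ is absolute, and Lemma \ref{l:abs} gives $MX\simeq A$. In particular, $I\subset I(X)$.

On the other hand, $\pi_1X^r=\pi_1B'\oplus(\pi_1F)^{r+1}$. The image of $\pi_1X$ in $\pi_1X^0$ lies in $\pi^0\pi_1X^\bu=\pi_1B'$. Hence $I(X)\subset I'$, and so $I=I'$. \qed

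\section{Recognition of Thom spectra}\label{sec:recognition}

In this section we prove Theorem \ref{t:recognition}. The task is to choose, for each coalgebra, a ring $\Lambda$ for which the cobar construction is admissible.

\subsection{Every coalgebra is a Thom spectrum}

Let $A$ be a coalgebra, and put $X^\bu=L\K^\bu A$ and $X=\Tot X^\bu$. There are algebra maps in both directions between $A$ and each $\K^rA$. So the kernel $I$ of $\pi_0R\to\pi_0\K^rA$ does not depend on $r$. Since $MX^0=\K A$, we have $I=I(X^0)$. Let $k=\pi_0R/I$; all the groups $\pi_i\K^rA$ are $k$-modules.

If $k=0$, then every $\K^rA$ is zero and $X^\bu$ is the constant object $B$. Then $MX=\K A=0=A$. So we assume that $k\neq0$.

Let $\Gamma$ be the group of units of $\pi_0R$ which are congruent to $1$ modulo $I$. By \eqref{eq:fiber}, there are exact sequences
\begin{equation}\label{eq:les}
\begin{gathered}
\pi_1R\to\pi_1\K^rA\to\pi_1X^r\to\Gamma\to0,\\
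\pi_iR\to\pi_i\K^rA\to\pi_iX^r\to\pi_{i-1}R\to\pi_{i-1}\K^rA\qquad(i\ge2).
\end{gathered}
\end{equation}
If $\pi_0R=\Z$, then $I$ is $0$ or $(2)$, and in the latter case $\Gamma=\Z/2$. If $\pi_0R$ is complete noetherian local with maximal ideal $\m$, then
\[
\Gamma=\lim_j\,(1+I)/(1+\m^jI),
\]
and the successive quotients $\m^jI/\m^{j+1}I$ are vector spaces over the residue field. So $\Gamma$ is derived $p$-complete if the residue characteristic is $p$, and rational if it is zero. There are three cases.

\emph{Case 1: $\pi_0R=\Z$ and $I=0$.} Take $\Lambda=\Z$.

\emph{Case 2: $\pi_0R$ is local, and no prime is nilpotent in $k$.} Take $\Lambda=\Z_{(p)}$ if the residue characteristic is $p$, and $\Lambda=\Q$ if it is zero. The map $\Lambda\to k$ is pure: in the first case a relation $p^j=p^{j+1}x$ in the local ring $k$ would force $p^j=0$. By \eqref{eq:les}, each $\B X^r_e$ is already $\Lambda$-local, so $X^\bu$ is admissible.

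\emph{Case 3: a prime $p$ is nilpotent in $k$.} Take $\Lambda=\F_p$. The map $\F_p\to k/p$ is injective, and hence pure. The codegeneracy $X^r\to X^0$ has a section over $B$, and its fiber is that of $GL_1\K^rA\to GL_1A$. So the fiber of $\B X_e^r\to\B X_e^0$ is simply connected, with homotopy groups killed by a power of $p$. In particular it is complete. Since completion preserves this fiber sequence, the fiber of the completion map of $\B X_e^\bu$ is constant. By \eqref{eq:les}, the group $\pi_2\B X_e^0=\pi_1X^0$ is an extension of $\Gamma$ by a bounded $p$-torsion group, and so it is complete. The completion map is therefore an isomorphism on $\pi_2$, and its fiber is simply connected. Thus $X^\bu$ is admissible.

In each case $\Lambda\otimes k$ is a summand of $H_0(MX^0;\Lambda)$ containing the unit, and $\Lambda\otimes N\ne0$ for every nonzero $k$-module $N$. Proposition \ref{p:conn} gives $I=I(X)+I^2$. This forces $I(X)=I$: by Nakayama's lemma if $\pi_0R$ is local, and because both ideals are $0$ or $(2)$ if $\pi_0R=\Z$. Hence $MX\to A$ is an equivalence, which proves part (1).

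\subsection{The local objects}

By part (1), $\wt L$ is fully faithful. Its image consists of the objects $Y$ for which the unit $Y\to X=\wt L\wt MY$ is an equivalence. Let $\pi_0R=\Z$, and apply the preceding discussion to $A=MY$, so that $I=I(Y)=I(X)$. By Proposition \ref{p:split}(1), $Y\to X$ is a $\Lambda$-homology isomorphism.

If $\pi_1Y\to\{\pm1\}$ is trivial, then $\Lambda=\Z$, and the unit is an equivalence.

Otherwise $I=(2)$ and $\Lambda=\F_2$. The fiber of $X\to B$ is $F_X=\Tot GL_1(\K^\bu MY)$. By Lemma \ref{l:lim}, $\pi_iF_X$ is derived $2$-complete for $i\ge1$. So the stated condition on $F_Y$ is necessary.

Conversely, suppose that it holds. The map $Y\to X$ is a bijection on components, and $\B Y_e\to\B X_e$ is a mod $2$ homology isomorphism. Both $\pi_1Y$ and $\pi_1X$ map onto $\pi_1B$, so we have a map between the fiber sequences of simply connected spaces
\[
\B(F_Y)_e\to\B Y_e\to\B B_e\qquad\text{and}\qquad\B(F_X)_e\to\B X_e\to\B B_e.
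\]
The map of fibers is therefore an equivalence after $2$-completion. Both fibers are complete, so it is an equivalence, and hence so is $Y\to X$. \qed

\section{The hypotheses on the base ring}\label{sec:examples}

Each of the two conditions in Theorem \ref{t:criterion} can fail. For $R=H(\Z[1/p]\times\F_p)$, the group ring functor is conservative, but $\Z\to\pi_0R$ is not pure. For $R=H(\Z\times\Q)$, with $B=S^1$ mapping to the unit $(1,2)$, purity holds, but $I(B)=0\times\Q$ is a nonzero idempotent Thom ideal.

The last two examples show that Theorem \ref{t:units} needs connectivity, and that Theorem \ref{t:recognition} needs a hypothesis on $\pi_0R$.

\begin{Example}
Let $R=H\Z\times KU$ and $B=*$, with $n$ arbitrary. Both $\Z\to\pi_0R$ and $\Z\to H_0(R;\Z)$ are split injections, so $\wt M$ is fully faithful. We show that $M$ is not comonadic.

Let $p$ be an odd prime. Adams \cite[Theorem 1.7]{Adams} constructs a mod $p$ Moore space $V$ and a map $v:\Sigma^{2p-2}V\to V$ which is an isomorphism in $K$-theory. Let $V_s=\Sigma^{s(2p-2)}V$. These spaces form a tower under $v$, and so do the free objects $X_s=\Omega^n\Sigma^nV_s$ of $\G$. Their connectivity tends to infinity, so $\lim_sX_s=*$.

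By the adjunction with $GL_1$, the algebra $R[X_s]$ is naturally the free $E_n$ algebra on the $R$-module
\[
R\wedge V_s=(H\Z\wedge V_s)\oplus(KU\wedge V_s).
\]
The maps in the tower are null on the first summand, for degree reasons, and are equivalences on the second. So this tower of modules has the absolute limit $KU\wedge V$. Hence $\lim_sR[X_s]$ is absolute, and it is the free algebra on the nonzero module $KU\wedge V$. The unit map from $R=R[\lim_sX_s]$ to this algebra is not an equivalence. By Lemma \ref{l:abs}, $M$ is not comonadic.
\end{Example}

\begin{Example}
Let $\mathcal O$ be the localization of $\bigcup_j\Q[t^{1/j}]$ at the ideal generated by all the $t^{1/j}$. Its maximal ideal $\m$ is flat and idempotent. Let $n=\infty$, $R=H\mathcal O$, $B=\Pic(R)$, and $A=H(\mathcal O/\m)=H\Q$. We show that $A$ is a coalgebra but not a Thom spectrum.

If $\m$ annihilates the homotopy groups of an algebra $T$, then $H\m\otimes_RT=0$, and so $T\simeq A\otimes_RT$. Thus $A$ is an idempotent algebra, and it is initial among such $T$. By \eqref{eq:fiber}, $1+\m$ lies in the image of $\pi_1LT$, so $\K$ preserves this class of algebras. Its initial object $A$ is therefore a $\K$-coalgebra.

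Suppose that $A\simeq MX$. Then $I(X)=\m$, and \eqref{eq:iso} gives $A\wedge X_+\simeq A\otimes_RA\simeq A$. So $\pi_1X$ is torsion. Its image lies in $1+\m$, which is torsion free. Hence $I(X)=0$, a contradiction.
\end{Example}

\end{document}
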